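\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\hG}{\widehat G}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}

\begin{document}

\title{Locally plane graphs by repeated lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A straight-line drawing of a graph is $k$-locally plane if no two edges of a
path of length at most $k$ cross. Tardos proved that for every fixed $k$ there
are $(2k+1)$-locally plane graphs with $n$ vertices and $\Omega(n\log^{(k)}n)$
edges. We give a short deterministic proof of this theorem, with a better
constant. Our graphs are obtained from the hypercube by repeating a single
lifting operation.
\end{abstract}

\section{Introduction}

In a {\em geometric graph} the vertices are distinct points of the plane and
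the edges are straight segments, none of which has a vertex in its interior.
Two edges {\em cross} if their interiors meet. The graph is {\em $k$-locally
plane} if no path of length at most $k$ contains two crossing edges. Euler's
formula gives a linear bound on the number of edges if there are no crossings
at all, and it is natural to ask if this local condition also forces one.

For vertices in convex position it does, already for $k=3$, as Boutin \cite{B}
showed. In general it does not: Pach, Pinchasi, Tardos and T\'oth \cite{PPTT}
proved that the densest $3$-locally plane graphs on $n$ vertices have
$\Theta(n\log n)$ edges. Tardos \cite[Theorem~3]{T} treated paths of any fixed
length. For every $k\ge1$ and all large $n$ he found a $(2k+1)$-locally plane
graph with $n$ vertices and at least
$$\left(\frac{\log^{(k)}n}{240^k}-k\right)n$$
edges, all of which run between two arbitrarily prescribed disks. We write
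$\log^{(k)}$ for the $k$-th iterate of the binary logarithm. His proof finds
the graph inside a fixed drawing of the hypercube. It applies two randomized
thinning procedures recursively to destroy two families of colored walks,
deletes further edges to control a height function on all short walks, and
uses this function to exclude crossings. We know of no other proof in the
literature.

In Theorem~\ref{main} we prove the same result, disks included, with
$2^{-k-4}n\log^{(k)}n$ edges. We build the graph upwards instead of searching
for a subgraph. The {\em lift} of a bipartite graph has exponentially more
vertices and half the average degree. The heart of the proof is that if a graph
has no short cycle and no short path of one particular order pattern, then the
same holds in its lift, where ``short'' now allows two more edges. No
randomness, edge deletion or height function is needed, and we use no outside
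result.

Several ideas come from earlier work. Drawing the hypercube with edge vectors
of rapidly growing size is due to \cite{PPTT}. From \cite{T} we take the parity
condition that governs crossings in such a drawing (Lemma~3.1 there), and the
idea of a recursion that attaches binary strings to the vertices and exchanges
the two sides in each round. Comparing strings by their leading difference, at
the price of one exponential per round, is also the mechanism of the
stepping-up lemma of Erd\H os and Hajnal (see \cite{EHR}). As an unordered
graph, our lift consists of half the edges of a standard covering graph. The
components of that graph are the $\mathbb Z/2$-homology covers iterated, for a
different purpose, by Arzhantseva, Guentner and \v Spakula \cite{AGS}. Our
contribution is the ordering of the lift and the induction in
Lemma~\ref{step}.

Section~\ref{s2} is purely combinatorial and constructs the abstract graphs.
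Section~\ref{s3} draws them, using only Corollary~\ref{cor} and the definitions
in it. In Section~\ref{s4} we discuss what the method does not give.

\section{Lifting}\label{s2}

All graphs are finite, simple and bipartite, and we write them as $G=(A,B,E)$.
Such a graph is {\em ordered} if each of the sides $A$ and $B$ carries a linear
order. A path $v_0\ldots v_m$ has distinct vertices, and $v_{i-1}v_i$ is its
$i$-th edge. We compare finite sets of positive integers by their values
$\|X\|=\sum_{c\in X}2^c$. Thus the larger of two distinct sets is the one
containing the largest element of their symmetric difference.

\subsection{The cube and the lift}

A graph is {\em labeled} with $d$ colors if each vertex $v$ has a label
$X(v)\subseteq\{1,\ldots,d\}$, and for each edge $ab$ with $a\in A$, $b\in B$
we have $X(b)=X(a)\cup\{c\}$ for some $c\notin X(a)$. We call $c$ the
{\em color} of the edge. So a step from $A$ to $B$ inserts its color into the
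label, and a step from $B$ to $A$ removes it. Different vertices may have the
same label. The colors along a path are always denoted by $c_1,c_2,\ldots$

\smallskip
\noindent{\bf The cube.} Each side of $Q_d$ has one vertex for every possible
label, and all edges permitted by the rule above are present. There are
$2^{d+1}$ vertices and $d2^{d-1}$ edges. We order both sides by their labels.

\smallskip
\noindent{\bf The lift.} Let $G=(A,B,E)$ be an ordered graph. Number its edges
$1,\ldots,d$ lexicographically: first by the end in $A$, then by the end in
$B$. The vertices of the {\em lift} $\hG$ are the pairs $(v,X)$, where $v$ is a
vertex of $G$ and $X\subseteq\{1,\ldots,d\}$. This pair has label $X$ and
{\em projection} $v$, and it lies in the side $\hA$ or $\hB$ according as
$v\in A$ or $v\in B$. The edge $ab$ of $G$ with number $c$, where $a\in A$,
gives rise to the following edges of color $c$:
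$$(a,X)\,(b,X\cup\{c\})\qquad\text{for all $X$ with }c\notin X.$$
So lifting multiplies the number of vertices by $2^d$ and the number of edges
by $2^{d-1}$. We order $\hA$ {\em by projections} and $\hB$ {\em by labels},
breaking ties arbitrarily.

\smallskip
Two properties of the lift follow directly from the definition.
\begin{description}
\item[(P1)] If $G$ has no cycle of length at most $\ell$, then every path of
length at most $\ell$ in $\hG$ projects to a path. Indeed, adjacent edges of
$\hG$ have different colors, so the projected walk never backtracks.
\item[(P2)] Two neighbors of a vertex of $\hG$ are ordered as their
projections. In $\hA$ this is the definition. In $\hB$, the neighbors
$(b,X\cup\{c\})$ and $(b',X\cup\{c'\})$ of $(a,X)$ are ordered as $c$ and $c'$,
hence as $b$ and $b'$.
\end{description}

\subsection{Twisted paths}

A path $v_0\ldots v_m$ in an ordered graph {\em rises} at the interior vertex
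$v_i$ if $v_{i-1}<v_{i+1}$, and {\em falls} there otherwise. We call the path
{\em twisted} if its ends are in $A$, its three largest vertices in $A$ are
$$v_m>v_0>v_i$$
for some $0<i<m$, and it falls at $v_i$. An ordered graph is {\em $k$-tame} if
it has neither a cycle nor a twisted path of length at most $2k$.

\begin{lemma}\label{cube}
The cube $Q_d$ is $2$-tame, and no color is repeated on a path of length at
most $3$ in it.
\end{lemma}

\begin{proof}
Adjacent edges have different colors. Of three consecutive steps on a path or
cycle, the first and the third both insert or both remove their color, so
these colors differ too. A $4$-cycle would therefore have four different
colors, and could not return to its initial label.

Suppose that $v_0\ldots v_4$ is twisted, that is, $v_4>v_0>v_2$ and $v_1>v_3$.
From $v_0>v_2$ we get $c_2>c_1$, and from $v_1>v_3$ we get $c_2>c_3$. Hence
$$\|X(v_0)\|-\|X(v_2)\|=2^{c_2}-2^{c_1}\ge2^{c_3}>2^{c_3}-2^{c_4}
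=\|X(v_4)\|-\|X(v_2)\|,$$
contradicting $v_4>v_0$.
\end{proof}

The order on $\hB$ can be read off from a single vertex of a short path.

\begin{lemma}\label{rule}
Let $G$ be an ordered graph with no cycle of length at most $2k$. Then $\hG$
has no cycle of length at most $2k+2$. If $w_0\ldots w_m$ is a path in $\hG$
with ends in $\hB$ and $2\le m\le2k+2$, then $w_0<w_m$ if and only if the path
rises at its largest vertex in $\hA$.
\end{lemma}

\begin{proof}
Let $w_0\ldots w_m$ be such a path, or a cycle of length at most $2k+2$ with
$w_0=w_m\in\hB$. By (P1), applied to $w_1\ldots w_{m-1}$, its vertices in $\hA$
have distinct projections. Let $w_i$ be the largest of them. As the numbering
is lexicographic, the two distinct colors $c_i$ and $c_{i+1}$ exceed all the
others. Step $i$ removes $c_i$, and step $i+1$ inserts $c_{i+1}$. So the
largest element in which $X(w_0)$ and $X(w_m)$ differ is
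$\max(c_i,c_{i+1})$. In particular $w_0\ne w_m$. Moreover, $w_0<w_m$ if and
only if $c_i<c_{i+1}$, that is, if and only if $w_{i-1}<w_{i+1}$.
\end{proof}

\begin{lemma}\label{step}
If $G$ is $k$-tame, then $\hG$ with its two sides interchanged is
$(k+1)$-tame.
\end{lemma}

\begin{proof}
Lemma~\ref{rule} excludes the short cycles. Suppose that $W=w_0\ldots w_m$ is a
path of length $m\le2k+2$ with ends in $\hB$, that its three largest vertices
in $\hB$ are $w_m>w_0>w_i$, and that $w_{i-1}>w_{i+1}$. We apply
Lemma~\ref{rule} to three subpaths of $W$ and find a twisted path in $G$.

Let $u$ be the largest vertex of $\hA$ before $w_i$. Since $w_0>w_i$, the path
falls at $u$. Since $w_0<w_m$, it rises at its largest vertex in $\hA$, which
is therefore not $u$. So some vertex of $\hA$ after $w_i$ exceeds $u$. Let
$w_s$ be the first one. As $w_{i+1}<w_{i-1}\le u$, we have $i<s-1<m$, and hence
$w_i>w_{s-1}$. Thus $W$ falls at the largest vertex $z$ of $\hA$ between $w_i$
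and $w_{s-1}$. By the choice of $s$ we have $z<u$.

Let $w_r$ be the last vertex of $\hA$ before $w_i$ that exceeds $z$; it exists
because $u>z$. Then $w_s>u\ge w_r>z$, and all other vertices of $\hA$ between
$w_r$ and $w_s$ are smaller than $z$. So $w_r\ldots w_s$ is a twisted path of
$\hG$, of length at most $m-2\le2k$. By (P1), (P2) and the definition of the
order on $\hA$, it projects to a twisted path of $G$, a contradiction.
\end{proof}

\subsection{$k$-good graphs}

It remains to express tameness in terms of colors. We call a labeled graph
{\em $k$-good} if every path of length $m\le2k+1$ in it satisfies the following
two conditions.
\begin{description}
\item[(G1)] The colors $c_1,\ldots,c_m$ are distinct.
\item[(G2)] If $m\ge4$ is even and the three largest colors are
$c_1>c_m>c_j$, then $j$ is even.
\end{description}

\begin{lemma}\label{good}
If $G$ is $k$-tame, then $\hG$ is $k$-good.
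\end{lemma}

\begin{proof}
Being bipartite, $G$ has no cycle of length at most $2k+1$. By (P1) a path of
length $m\le2k+1$ in $\hG$ projects to a path $v_0\ldots v_m$, whose edges have
the numbers $c_1,\ldots,c_m$. This gives (G1).

Assume the hypothesis of (G2); in particular $m\le2k$. If $v_0\in B$, then
$c_1>c_m$ implies $v_1>v_{m-1}$ in $A$, and so $c_2>c_m$, which is false.
Hence $v_0\in A$. Let $v_i$ be the end of the $j$-th edge in $A$, so $i$ is
even and $j\in\{i,i+1\}$. The three largest vertices of the path in $A$ are
$v_0>v_m>v_i$. The reversed path is not twisted, so $v_{i+1}<v_{i-1}$.
Therefore $c_{i+1}<c_i$ and $j=i$.
\end{proof}

Let $T_0(x)=x$ and $T_{j+1}(x)=2^{T_j(x)}$.

\begin{corollary}\label{cor}
For all integers $k\ge1$ and $D\ge2$ there is a $k$-good labeled graph with
$N\le T_k(2D)$ vertices and $DN/2^{k+1}$ edges.
\end{corollary}

\begin{proof}
Let $G_1=Q_D$, and let $G_{j+1}$ be the lift of $G_j$ with its sides
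interchanged. By Lemmas~\ref{cube} and \ref{step}, $G_j$ is $(j+1)$-tame. For
$k=1$ take $Q_D$, which is $1$-good by Lemma~\ref{cube}. For $k\ge2$ take the
lift of $G_{k-1}$, which is $k$-good by Lemma~\ref{good}. In both cases the
underlying graph is $G_k$.

The ratio of edges to vertices is $D/4$ in $G_1$, and each lift halves it. Let
$s_j=2\max(|V(G_j)|,|E(G_j)|)$. Then $4\le s_1\le2^{2D}$ and
$s_j\le s_{j+1}\le s_j2^{s_j/2}\le2^{s_j}$, so $s_k\le T_k(2D)$.
\end{proof}

\section{Locally plane graphs}\label{s3}

\subsection{Drawing a labeled graph}

Take a graph labeled with $d$ colors, and let $0<\delta\le1/2$. Set
$\epsilon=\delta/2^{d+1}$ and $M=4/\epsilon$. Place the vertex $v$ at the point
$$\Bigl(\sigma(v)+\epsilon\|X(v)\|,\ \sum_{c\in X(v)}M^c\Bigr),$$
where $\sigma=0$ on $A$ and $\sigma=1$ on $B$. For the moment we allow vertices
to coincide or to lie on edges. The side $A$ is in the strip $0\le x<\delta$
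and $B$ is in the strip $1\le x<1+\delta$. We use two facts.
\begin{description}
\item[(D1)] An edge of color $c$, directed from $A$ to $B$, is a translate of
$(1+\epsilon2^c,M^c)$. So its slope is strictly between $M^c/2$ and $M^c$.
\item[(D2)] Let $c$ be the largest element in which $X(u)$ and $X(v)$ differ,
and let $c\in X(v)$. Then $v$ is higher than $u$ by more than $M^c/2$ and less
than $2M^c$, because $\sum_{1\le i<c}M^i<M^c/2$. If $u$ and $v$ are in the same
side, then $v$ is also at least $\epsilon$ to the right of $u$.
\end{description}

\subsection{Separating the end edges of a path}

\begin{lemma}\label{draw}
In this drawing of a $k$-good graph, the first and last edges of any path of
length $3\le m\le2k+1$ are disjoint closed segments.
\end{lemma}

\begin{proof}
Let the path be $v_0\ldots v_m$, with first edge $e$ and last edge $f$. Its
colors are distinct by (G1). If the largest one is on an interior edge, then by
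(D2) the vertices before that edge are all higher, or all lower, than the
vertices after it. So a horizontal line separates $e$ from $f$.

Otherwise, reversing the path if necessary, we may assume that $c_1$ is the
largest color. We may also assume $v_1\in A$, since interchanging the sides and
complementing all labels keeps the colors and rotates the drawing by
$180^\circ$. Now $e$ goes from $v_1$ to the right, and the steps with even
index are the ones that insert their color. Let $v_s$ be the end of $f$ in $A$,
so $s\ge3$ is odd and $s\in\{m-1,m\}$. Let $c_j$ be the largest of
$c_2,\ldots,c_s$. This is the largest element in which $X(v_1)$ and $X(v_s)$
differ.

Suppose that $j$ is even. By (D2), $v_s$ is at least $\epsilon$ to the right of
$v_1$, and so is the end of $f$ in $B$. Again by (D2), both ends of $f$ are
less than $2M^{c_1-1}$ higher than $v_1$. Over a horizontal distance of
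$\epsilon$ the line of $e$ gains more than $\epsilon M^{c_1}/2=2M^{c_1-1}$ in
height. So $f$ lies strictly below the line of $e$.

Suppose that $j$ is odd. Then $c_m\le c_j$: for odd $m$ this holds because
$s=m$, and for even $m$ it follows from (G2). So the slope of $f$ is positive
and less than $M^{c_j}$. By (D2), $v_s$ is more than $M^{c_j}/2$ lower than
$v_1$, while their horizontal distance is less than $1/2$. Hence the line of
$f$ passes below $v_1$. By (D1), $e$ is steeper than $f$, so $e$ lies strictly
above the line of $f$.
\end{proof}

\begin{theorem}\label{main}
Let $k\ge1$ and $n\ge T_k(4)$, and let two disks in the plane be given. There
is a $(2k+1)$-locally plane graph with $n$ vertices and at least
$2^{-k-4}n\log^{(k)}n$ edges, in which every edge joins a point inside the
first disk to a point inside the second.
\end{theorem}

As $2^{k+4}<240^k$, this implies the theorem of Tardos quoted in the
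introduction.

\begin{proof}
Let $D=\lfloor\frac12\log^{(k)}n\rfloor$, so $D\ge2$ and
$D\ge\frac14\log^{(k)}n$. The graph given by Corollary~\ref{cor} has $N\le n$
vertices. Take $\lfloor n/N\rfloor$ disjoint copies of it, which have at least
$n/2$ vertices in total, and add isolated vertices with arbitrary labels to
reach $n$. The result is $k$-good, and its number of edges is at least
$nD/2^{k+2}\ge2^{-k-4}n\log^{(k)}n$.

Draw this graph as above, and compress the drawing vertically until all heights
are in $[0,\delta]$. Then $A$ is within distance $2\delta$ of $(0,0)$ and $B$
is within distance $2\delta$ of $(1,0)$. Apply a similarity taking these two
points to distinct interior points of the first and the second disk. If
$\delta$ was chosen small enough, then $A$ and $B$ end up inside the respective
disks.

These affine maps preserve the conclusion of Lemma~\ref{draw}. Disjoint closed
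segments remain disjoint when their ends are moved slightly, so we can perturb
the vertices, within the disks, to distinct points with no three on a line,
and still keep this conclusion. We now have a geometric graph in which adjacent
edges do not cross. Two non-adjacent edges of a path of length at most $2k+1$
are the end edges of a subpath of length at least $3$, so they do not cross
either.
\end{proof}

\section{Discussion on lifting and thinning}\label{s4}

For $k=1$ the order of magnitude in Theorem~\ref{main} is best possible by
\cite{PPTT}. For $k\ge2$ it is the same as in \cite{T}, and it is far from the
upper bound $O(n\log n/\log\log n)$ proved in \cite{PPTT} for $5$-locally plane
graphs. See Keszegh, Suk, Tardos and Zeng \cite{KSTZ} for recent upper bounds
when the edges may be curves.

The thinning procedures of \cite{T} apply to every properly edge colored
bipartite graph. This generality is useful elsewhere, for example in the work
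of F\"uredi, Kostochka, Mubayi and Verstra\"ete \cite{FKMV} on convex geometric
trees, and lifting does not provide it. Our proof is shorter because the
geometric problem leaves us free to choose the graph, and we choose one in
which the required structure is present from the start.

\end{document}
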